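# Kock's theorem without invertibility: lax commutativity, concurrency, and coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock's theorem identifies monoidal monads with commutative ones. Its bicategorical form assumes that all structural 2-cells are invertible, which excludes the concurrent pseudomonads used to model parallel composition. We remove this assumption. For any pseudomonad on any monoidal bicategory, concurrent structures are equivalent to certain lax monoidal structures on the Kleisli bicategory. This answers a question of Paquet and Saville. The structures in which parallel composition agrees with one fixed evaluation order are equivalent to strengths with a possibly non-invertible commutativity 2-cell. A counterexample shows that such binary data cannot describe every concurrent pseudomonad.

We also prove a coherence theorem for the weak interchange law. Between two typed terms there is at most one structural 2-cell, and a combinatorial test decides whether it exists.

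## 1 Introduction

Kock [Koc] showed that a monad is monoidal exactly when it is strong and its two ways of evaluating a pair agree (see [MU] for the non-symmetric case). Paquet and Saville [PS, Theorems 7.3–7.5] carried this to a pseudomonad $T$ on a monoidal bicategory $\mathscr B$. They relate monoidal structures on $T$, monoidal structures on the Kleisli bicategory $\mathscr B_T$, and commutative structures on $T$. In all three the structural 2-cells are invertible. There are two reasons to go further:

1. The *concurrent pseudomonads* of [PS], which generalise the concurrent monads of [RJ], have a non-invertible structural 2-cell. They are known to give strengths and a lax functor on $\mathscr B_T$ [PS, Propositions 6.4 and 6.5], but the full structure of $\mathscr B_T$ is left open in [PS, §8].
2. The discussion of coherence in [PS, §7.1] rests on the invertible theory, so it does not cover concurrency.

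### 1.1 Three ways to evaluate a pair

A concurrent pseudomonad gives a parallel composition $\parallel$ of Kleisli 1-cells, related to sequential composition by the *weak interchange law* of [HMSW]:
$$\phi:(f\parallel g);(f'\parallel g')\Longrightarrow (f;f')\parallel(g;g').$$
Write objects for their identities. For $f:A\rightsquigarrow A'$ and $g:B\rightsquigarrow B'$, two instances of $\phi$ compare parallel evaluation with the two sequential orders:
$$(f\parallel B);(A'\parallel g)\ \overset{\pi^L}{\Longrightarrow}\ f\parallel g\ \overset{\pi^R}{\Longleftarrow}\ (A\parallel g);(f\parallel B').\tag{1}$$
We call the structure *sequential* if $\pi^R$ is invertible. Our main result is the following.

**Theorem 1.1.** *Let $T$ be a pseudomonad on a monoidal bicategory $\mathscr B$.*

1. *Concurrent structures on $T$ are equivalent to concurrent Freyd structures on $\mathscr B_T$ (Theorem 3.4).*
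2. *Sequential concurrent structures on $T$ are equivalent to lax commutative structures on $T$. The monoidal structures correspond to the commutative ones (Theorem 4.6).*
3. *Some $T$ has two non-isomorphic concurrent structures which agree on all data involving at most two effectful arguments (Proposition 4.8).*

The invertible cases of (1) and (2) are the equivalences of [PS], with one correction. The definition of bistrength printed there needs two further axioms, without which the comparison fails even in the invertible case (Proposition 4.3).

### 1.2 Outline

Section 2 recalls concurrent pseudomonads, and Section 3 describes their Kleisli bicategories. Section 4 gives the lax form of Kock's theorem and its limits. Section 5 gives the coherence theorem. Proofs are in the appendices.

## 2 Lax functors, laws, and concurrent pseudomonads

### 2.1 Basic notions

We assume familiarity with monoidal bicategories [Gur] and pseudomonads.

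**Notation 2.1.**

- We suppress the associators and unitors of bicategories, and the structure cells of pseudofunctors, where they can be inferred. Vertical composition of 2-cells is written $\cdot$.
- A monoidal bicategory has equivalences $\alpha,\lambda,\rho$, pentagon $\mathfrak p$, middle triangle $\mathfrak m$, and outer triangles $\mathfrak l,\mathfrak r$.
- A pseudomonad has invertible modifications $\mathbf m:\mu\circ T\mu\Rrightarrow\mu\circ\mu T$, $\mathbf n:\mu\circ\eta T\Rrightarrow 1$ and $\mathbf p:\mu\circ T\eta\Rrightarrow 1$.
- A Kleisli 1-cell $f:A\rightsquigarrow B$ is a 1-cell $A\to TB$, and $f;g=\mu\circ Tg\circ f$. We write $\varepsilon_A:TA\rightsquigarrow A$ for $\mathsf{Id}_{TA}$.
- The pseudofunctor $K:\mathscr B\to\mathscr B_T$ sends $p$ to $\eta\circ p$. Such 1-cells are *pure*, and we often omit $K$. There are coherent isomorphisms $p;f\cong f\circ p$ and $f;p\cong Tp\circ f$.

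A lax functor $\Phi$ has a unit $\psi:\mathsf{Id}\Rightarrow\Phi\,\mathsf{Id}$ and a compositor $\phi_{f,g}:\Phi f;\Phi g\Rightarrow\Phi(f;g)$. It is *normal* if $\psi$ is invertible. Its axioms give *general associativity*: all composites of compositors from $\Phi f_1;\dots;\Phi f_k$ to $\Phi(f_1;\dots;f_k)$ agree.

An *icon* [Lac] between lax functors that agree on objects is a natural family $\Phi f\Rightarrow\Psi f$ commuting with units and compositors. A *pseudonatural transformation* has components $\sigma_A$ and a natural invertible family $\sigma_f:\Phi f;\sigma_B\Rightarrow\sigma_A;\Psi f$, again commuting with units and compositors.

### 2.2 Laws

Let $S$ and $T$ be pseudomonads on $\mathscr A$ and $\mathscr B$.

**Definition 2.2.** A *law* on a pseudofunctor $F:\mathscr A\to\mathscr B$ consists of a pseudonatural transformation $\chi:FS\Rightarrow TF$ and modifications
$$\chi^\eta:\chi\circ F\eta\Rrightarrow\eta F,\qquad \chi^\mu:\mu F\circ T\chi\circ\chi S\Rrightarrow\chi\circ F\mu ,$$
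with $\chi^\eta$ invertible. These satisfy the following, with pseudonaturality cells inserted where needed.

- **(L1)** Three consecutive copies of $\chi$ can be merged by two uses of $\chi^\mu$, starting with either adjacent pair. The two results agree when their boundaries are identified by $\mathbf m$.
- **(L2)** The whiskerings $\chi^\mu\circ F\eta S$ and $\chi^\mu\circ FS\eta$ are the isomorphisms obtained by removing one copy of $\chi$ with $\chi^\eta$ and applying $\mathbf n$, respectively $\mathbf p$.

A *morphism of laws* is a modification $\chi\Rrightarrow\chi'$ commuting with these cells.

Suppose $F$ and $G$ carry laws $\chi$ and $\chi'$. A *law cell* over a pseudonatural $\sigma:F\Rightarrow G$ is an invertible modification $\bar\sigma:T\sigma\circ\chi\Rrightarrow\chi'\circ\sigma S$ commuting with the $\eta$-cells and the $\mu$-cells. A modification $\Gamma:\sigma\Rrightarrow\tau$ is *compatible* with law cells if $\bar\tau\cdot(T\Gamma\circ\chi)=(\chi'\circ\Gamma S)\cdot\bar\sigma$.

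Laws and law cells have products, and they compose and whisker by pasting.

### 2.3 Concurrent pseudomonads

We regroup the data of [PS, Definitions 5.8 and 6.1], giving $\mathscr B^n$ the pseudomonad $T^{\times n}$.

**Definition 2.3.** A *lax monoidal structure* on $T$ consists of:

- a law $(\chi,\eta_2,\mu_2)$ on $\otimes$ and a law $(\iota,\eta_0,\mu_0)$ on $I:1\to\mathscr B$;
- law cells $\varpi,\gamma,\delta$ over $\alpha,\lambda,\rho$, with which $\mathfrak p$ and $\mathfrak m$ are compatible.

It is *monoidal* if $\mu_2$ is invertible. It is *concurrent* if $\mu_2$ becomes invertible when whiskered with $\eta T\circ\eta$ in either one of its two arguments. Morphisms are pairs of morphisms of laws commuting with the law cells.

The axioms for the two laws say that $\mathbf m,\mathbf n,\mathbf p$ are monoidal modifications. Those for the law cells say that $\eta$ and $\mu$ are monoidal transformations. The two compatibility conditions are the axioms of a monoidal pseudofunctor. The cell $\mu_0$ is invertible by (L2).

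## 3 The Kleisli bicategory of a concurrent pseudomonad

### 3.1 Extensions

In general a pseudonatural transformation cannot be whiskered by a lax functor. It can be if the compositor is invertible at its components, and this suggests the right class of lax functors.

**Definition 3.1.** An *extension* of $F:\mathscr A\to\mathscr B$ is a normal lax functor $\Phi:\mathscr A_S\to\mathscr B_T$ with an invertible icon $\theta:\Phi K\Rightarrow KF$, such that $\phi_{f,g}$ is invertible whenever $f$ or $g$ is pure. Morphisms of extensions are icons commuting with $\theta$.

Let $\Phi,\Psi$ extend $F,G$. A *lift* of $\sigma:F\Rightarrow G$ is a pseudonatural transformation $\Phi\Rightarrow\Psi$ with components $K\sigma_A$, whose cells at pure 1-cells are those of $K\sigma$ modulo $\theta$.

Extensions compose. Lifts compose, and can be whiskered by extensions on either side. Whiskering $\sigma$ by $\Psi$ on the outside conjugates $\Psi(\sigma_f)$ by two compositors, each with a pure argument.

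**Proposition 3.2.**

1. *Setting $\Phi f=\chi\circ Ff$ gives an equivalence between laws on $F$ and extensions of $F$. The compositor is invertible if and only if $\chi^\mu$ is.*
2. *Under this equivalence, law cells over $\sigma$ are in bijection with lifts of $\sigma$.*
3. *A modification $\Gamma$ is compatible with law cells if and only if $K\Gamma$ is a modification between the corresponding lifts.*

*These correspondences respect products, composition, whiskering, and morphisms of laws.*

### 3.2 Lax Freyd structures

**Definition 3.3.** A *lax Freyd structure* on $\mathscr B_T$ consists of:

- an extension $\parallel:\mathscr B_T\times\mathscr B_T\to\mathscr B_T$ of $\otimes$, and an extension of $I$;
- lifts of $\alpha,\lambda,\rho$, such that $K\mathfrak p$ and $K\mathfrak m$ are modifications between the lifted transformations.

It is *concurrent* if every $A\parallel-$ and $-\parallel A$ is a pseudofunctor. Morphisms are morphisms of extensions commuting with the lifts.

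Every extension of $I$ is uniquely isomorphic to $KI$, so we may always choose that one.

**Theorem 3.4.** *For any pseudomonad $T$ on a monoidal bicategory $\mathscr B$, lax monoidal structures on $T$ are equivalent to lax Freyd structures on $\mathscr B_T$, with $f\parallel g=\chi\circ(f\otimes g)$. Concurrent structures correspond to concurrent structures. Monoidal structures correspond to those in which $\parallel$ is a pseudofunctor.*

The cells $K\mathfrak l$ and $K\mathfrak r$ are automatically modifications (Appendix A.3). So $\mathscr B_T$ has all the structure of a monoidal bicategory except invertibility of the interchange law.

**Note on related work.** For invertible $\chi^\mu$, Proposition 3.2 is a form of the known correspondence between pseudo-distributive laws and Kleisli extensions [CHP]; see also [Mir]. Gambino, Garner and Vasilakopoulou [GGV] introduce normal oplax monoidal bicategories and give sufficient conditions for building them from monads on double categories. Rivas and Uustalu [RU] study concurrent monads and their Kleisli categories in the order-enriched case. Theorem 3.4 is an equivalence, and it assumes nothing about $\mathscr B$ or $T$.

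## 4 Bistrong and lax commutative pseudomonads

### 4.1 Bistrong pseudomonads

Apply Proposition 3.2 with $T$ in one variable and the identity pseudomonad in the others. The data of a bistrong pseudomonad [PS, Definition 5.1], with left strength $t$ and right strength $s$, then become:

- pseudofunctors $\triangleright:\mathscr B\times\mathscr B_T\to\mathscr B_T$ and $\triangleleft:\mathscr B_T\times\mathscr B\to\mathscr B_T$ extending $\otimes$;
- lifts of $\lambda$ and $\rho$;
- lifts $\alpha^1,\alpha^2,\alpha^3$ of $\alpha$, where $\alpha^i$ has its effectful argument in position $i$.

In the notation of [PS], the $\alpha^i$ correspond to $\boldsymbol y',\boldsymbol b,\boldsymbol y$. The remaining axioms there say that $\mathfrak m$ is a modification in each of its two arguments, and that $\mathfrak p$ is a modification in its first and last arguments.

**Definition 4.1.** A *bistrong structure* on $T$ is a structure as above for which $\mathfrak p$ is also a modification in an effectful second argument and in an effectful third argument.

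The two added axioms relate $\boldsymbol b$ to $\boldsymbol y'$ and to $\boldsymbol y$. The following 2-monad shows that they are needed, and supplies our other counterexamples.

**Example 4.2.** For $x\in\mathbb N^3$ put $|x|=x_1+x_2+x_3$. Let $\mathbb M$ be the category with objects $\mathbb N^3$, no morphisms between distinct objects, and the multiplicative monoid $\{0,1,-1\}$ as the endomorphisms of each object. It is strict monoidal under addition of objects and multiplication of scalars. Hence $W=\mathbb M\times(-)$ is a 2-monad on $(\mathbf{Cat},\times,1)$, with evident strict strengths.

**Proposition 4.3.** *If the two added axioms are omitted, then $W$ has a commutative structure which is not isomorphic to any structure induced by a monoidal one.*

### 4.2 Lax commutativity

**Definition 4.4.** A *lax commutative structure* on $T$ is a bistrong structure together with a modification
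$$\boldsymbol c:\mu\circ Tt\circ s\Rrightarrow\mu\circ Ts\circ t,$$
not necessarily invertible, satisfying the seven axioms of Hyland and Power [HP] in the form given in [PS, Appendix D]. It is *commutative* if $\boldsymbol c$ is invertible. Morphisms are pairs of modifications of the strengths commuting with all the data.

We shall use the axioms only in the following form.

**Lemma 4.5.** *To give $\boldsymbol c$ is to give a natural family*
$$c_{f,g}:(f\triangleleft B);(A'\triangleright g)\Longrightarrow(A\triangleright g);(f\triangleleft B')$$
*satisfying three conditions, in which we suppress the compositors of $\triangleright$ and $\triangleleft$.*

- **(C1)** *If $f$ is pure, $c_{f,g}$ is the isomorphism given by the compositors of $\triangleright$. If $g$ is pure, it is the isomorphism given by those of $\triangleleft$.*
- **(C2)** *$c_{f;f',\,g}=(c_{f,g};1)\cdot(1;c_{f',g})$ and $c_{f,\,g;g'}=(1;c_{f,g'})\cdot(c_{f,g};1)$.*
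- **(C3)** *The cells of the lifts $\alpha^i$ carry $c_{f,g}\triangleleft C$ to $c_{f,\,g\triangleleft C}$, carry $c_{f\triangleleft B,\,h}$ to $c_{f,\,B\triangleright h}$, and carry $c_{A\triangleright g,\,h}$ to $A\triangleright c_{g,h}$.*

By Theorem 3.4, a concurrent structure has comparison cells (1). It is *sequential* if $\pi^R$ is invertible, or equivalently if $\mu_2\circ(\eta_{TA}\otimes T\eta_B)$ is invertible.

**Theorem 4.6.** *For any pseudomonad $T$ on a monoidal bicategory, sequential concurrent structures on $T$ are equivalent to lax commutative structures on $T$. The correspondence is*
$$c=(\pi^R)^{-1}\cdot\pi^L,\qquad f\parallel g=(A\triangleright g);(f\triangleleft B').$$
*It restricts to an equivalence between monoidal and commutative structures. In particular, a concurrent structure is monoidal if and only if both $\pi^L$ and $\pi^R$ are invertible.*

Reversing the tensor gives the corresponding theorem for $\pi^L$.

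**Example 4.7.** The scalars $c_{x,y}=0^{|x||y|}$, where $0^0=1$, form a lax braiding [DPS] on $\mathbb M$. They give $W$ a lax commutative structure which is not commutative, and so a sequential structure which is not monoidal.

### 4.3 The limits of Kock's theorem

Theorem 4.6 reconstructs the ternary cell $\varpi$, and its quaternary axiom, from data with at most two effectful arguments. Both reconstructions fail for general concurrent pseudomonads.

**Proposition 4.8.**

1. *The 2-monad $W$ has two non-isomorphic concurrent structures which differ only in $\varpi$. Their cells $\varpi$ agree after whiskering with $\eta$ in any one argument.*
2. *There are data on $W$ satisfying every axiom for a concurrent structure except compatibility with $\mathfrak p$, for which that axiom holds whenever one of its four arguments is pure.*

**Note on related work.** Assembling a two-variable functor from one-variable functors and a commutator goes back to Gray's quasi-functors [Gra]. Faul, Manuell and Siqueira prove a bifunctor theorem for lax functors [FMS, Theorem 3.2], and we use their construction. Femić [Fem] relates premonoidal and monoidal double categories by invertible quasi-functors. Slattery [Sla] extends one direction of Kock's theorem to relative pseudomonads, again with an invertible commutator.

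## 5 Coherence for the weak interchange law

### 5.1 Concurrent bicategories

**Definition 5.1.** A *concurrent bicategory* is a bicategory $\mathscr E$ whose objects form a monoid with unit $I$, equipped with:

- a normal lax functor $\parallel:\mathscr E\times\mathscr E\to\mathscr E$, given by the multiplication on objects, which is a pseudofunctor in each variable;
- invertible icons $a:(f\parallel g)\parallel h\Rightarrow f\parallel(g\parallel h)$, $l:I\parallel f\Rightarrow f$ and $r:f\parallel I\Rightarrow f$, satisfying the pentagon and triangle equations.

Every monoidal bicategory is monoidally biequivalent to a Gray monoid [GPS]. For a Gray monoid $\mathscr B$, the lifts in Definition 3.3 have identity components and so are icons. By Theorem 3.4, the Kleisli bicategory of a concurrent pseudomonad on $\mathscr B$ is then a concurrent bicategory.

### 5.2 Terms and derivations

Fix a set of sorts and a set of *operations*. Each operation has a source and a target list of sorts, possibly empty. *Terms* are built from the *leaves*, namely operations $e$ and identities $1_w$, by well-typed $;$ and $\parallel$. Each operation may occur at most once in a term; repeated operations are handled by renaming. A term without operations is *idle*.

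A *step* applies one of the following to a subterm:

- **(S1)** an associator or unitor of $;$, one of $a,l,r$, the unit $\psi:1_{ww'}\to1_w\parallel1_{w'}$, or the inverse of any of these;
- **(S2)** $\phi:(P\parallel P');(Q\parallel Q')\to(P;Q)\parallel(P';Q')$;
- **(S3)** the inverse of (S2), provided $P,Q$ are both idle or $P',Q'$ are both idle.

A *derivation* is a finite sequence of steps. Once sorts and operations are interpreted in a concurrent bicategory, it denotes a 2-cell. The inverse in (S3) exists because idle terms are isomorphic to identities. We write $\gamma\equiv\gamma'$ if two derivations always denote the same 2-cell.

A term has *wires*. An operation has one for each entry of its source and of its target. The term $1_w$ has one for each entry of $w$, lying in both its source and its target. Parallel composition takes disjoint unions, and $P;Q$ identifies the target wires of $P$ with the source wires of $Q$. The *wiring* records where each wire starts and ends. The *items* of a term are its operations and wires.

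We define a causal order $<$ on operations and a relation $\prec$ ("left of") on items. For a leaf, $<$ is empty and $\prec$ is the order of the source list together with that of the target list. A composite term has the pairs of its two parts, and in addition:

- in $P;Q$, we have $x<y$ for all operations $x$ of $P$ and $y$ of $Q$;
- in $P\parallel Q$, we have $x\prec y$ for all items $x$ of $P$ and $y$ of $Q$.

Write $P\sqsubseteq Q$ if $P$ and $Q$ have the same type, operations and wiring, and if ${<_Q}\subseteq{<_P}$ and ${\prec_P}\subseteq{\prec_Q}$.

**Theorem 5.2.** *There is a derivation $P\to Q$ if and only if $P\sqsubseteq Q$. Any two derivations $P\to Q$ denote the same 2-cell.*

The inclusion ${<_Q}\subseteq{<_P}$ says that the identity on operations is a map of event structures. So the structural 2-cells are exactly the maps of event structures which fix the operations and respect wiring and horizontal position.

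The proviso in (S3) matters. If $\phi$ may always be inverted, then operations $e,e'$ with empty source and target give a loop
$$e;e'\to e\parallel e'\to e';e\to e'\parallel e\to e;e'.$$
This denotes a double braiding, which need not be the identity. It is the obstruction to coherence noted in [PS, §7.1].

**Note on related work.** With no sorts, Theorem 5.2 is the two-fold case of the coherence theorem of Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV]; see also [Coh]. Its order-theoretic ancestor is Gischer's theorem on series-parallel pomsets [Gis]. What is new here is the typed setting, in which operations exchange data along wires and whiskering contributes further invertible steps.

## 6 Conclusion

Concurrent pseudomonads are completely described by their Kleisli bicategories. Kock's reduction to strengths survives when one comparison cell is invertible, and fails in general.

Two extensions of the coherence theorem are not addressed here. The first allows $\phi$ to be inverted at pure operations. The loop above shows that uniqueness can then hold at best up to braids. The second concerns diagrams with nested applications of $T$. Braided and symmetric versions of Theorem 4.6 also remain to be worked out.

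## A Proofs for Section 3

### A.1 Generic instances

A *string* is a composable sequence $\vec f=(f_1,\dots,f_k)$ in $\mathscr A_S$, from $A_0$ to $A_k$, with $k\ge0$. Put
$$\langle\vec f\rangle=S^{k-1}f_k\circ\dots\circ Sf_2\circ f_1:A_0\to S^kA_k .$$
For a pseudonatural $\kappa:FS^k\Rightarrow TG$, put $\kappa[\vec f]=\kappa_{A_k}\circ F\langle\vec f\rangle:FA_0\rightsquigarrow GA_k$. A pure 1-cell $p$ can be moved in three ways:
$$\begin{aligned}
\kappa[p;f_1,\dots]&\cong Fp;\kappa[f_1,\dots],\\
\kappa[\dots,f_i;p,\,f_{i+1},\dots]&\cong\kappa[\dots,f_i,\,p;f_{i+1},\dots],\\
\kappa[\dots,f_k;p]&\cong\kappa[\dots,f_k];Gp .
\end{aligned}$$
The first two are rebracketings and the third is the pseudonaturality of $\kappa$. For $k=0$ there is just one move, $Fp;\kappa[\,]\cong\kappa[\,];Gp$. A natural family $\kappa[\vec f]\Rightarrow\kappa'[\vec f]$ is *equivariant* if it commutes with the moves.

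**Lemma A.1.** *Sending $\Gamma$ to the family $\Gamma\circ F\langle\vec f\rangle$ is a bijection from modifications $\kappa\Rrightarrow\kappa'$ to equivariant families. Its inverse evaluates at the generic string $\vec\varepsilon=(\varepsilon_{S^{k-1}A},\dots,\varepsilon_A)$.*

*Proof.* A Kleisli 1-cell $f$ is isomorphic to $f^\flat;\varepsilon$, where $f^\flat$ is $f$ regarded as a pure 1-cell. Apply this to $f_k$, move $f_k^\flat$ into $f_{k-1}$, and repeat. The first two moves thus exhibit $\kappa[\vec f]$ as $F\langle\vec f\rangle;\kappa[\vec\varepsilon]$. So a natural family commutes with these moves exactly when it has the form $\Gamma_{A_k}\circ F\langle\vec f\rangle$. For such a family, commuting with the third move is the modification axiom. ∎

We have $\mathsf{Id}=\eta[\,]$ and $f;g=\mu[f,g]$, and the associator and unitors of a Kleisli bicategory are the families of $\mathbf m,\mathbf n,\mathbf p$. Pseudonaturality gives equivariant isomorphisms
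$$\kappa[\vec f];\kappa'[\vec g]\cong(\mu\circ T\kappa'\circ\kappa S^{j})[\vec f,\vec g],\qquad \chi[\kappa[\vec f]]\cong(\chi\circ F\kappa)[\vec f],$$
where $j$ is the length of $\vec g$. It gives the same for substitution into one entry of a longer string. Composing or substituting equivariant families in these ways therefore gives equivariant families, whose generic instances are the whiskered modifications.

Consequently, *an equation between composites of equivariant families holds if and only if the corresponding pasting equation between modifications holds.* On a product of bicategories this applies to each factor separately.

### A.2 Proof of Proposition 3.2

*From laws to extensions.* Put $\Phi f=\chi[f]$. Then
$$\Phi f;\Phi g\cong(\mu\circ T\chi\circ\chi S)[f,g],\qquad\Phi(f;g)\cong(\chi\circ F\mu)[f,g].$$
Let $\phi$ be the family of $\chi^\mu$, let $\theta_p=\chi^\eta\circ Fp$, and let $\psi=\theta_{\mathsf{Id}}^{-1}$. The generic instance of the associativity axiom for $\Phi$ is (L1). Those of the two unit axioms are (L2). So $\Phi$ is a normal lax functor.

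Write $p\cong p;\mathsf{Id}$. Equivariance and the left unit axiom show that $\phi_{p,f}$ is $\theta_p$ followed by the first move. Similarly, writing $p\cong\mathsf{Id};p$ shows that $\phi_{f,p}$ is $\theta_p$ followed by the third move. Both are therefore invertible. Taking $f$ pure shows that $\theta$ is an icon. By Lemma A.1, $\phi$ is invertible if and only if $\chi^\mu$ is.

*From extensions to laws.* Given an extension, $\theta$ and $\phi$ provide isomorphisms $Fp;\Phi f\cong\Phi(p;f)$ and $\Phi f;Fp\cong\Phi(f;p)$. By the lax functor and icon axioms, these make the functors
$$\Phi_{A,B}:\mathscr A(A,SB)\to\mathscr B(FA,TFB)$$
pseudonatural in $A$ and $B$. By the bicategorical Yoneda lemma, $\chi_B:=\Phi\varepsilon_B$ is pseudonatural, and $\Phi f\cong\chi[f]$ naturally and compatibly with the moves. Transport the extension along this isomorphism.

The associativity axiom at $(p,f,g)$, $(f,p,g)$ and $(f,g,p)$ says that $\phi$ is equivariant. The unit axioms at $p$ say that $\psi$ is equivariant. By Lemma A.1 these families come from modifications $\chi^\mu$ and $(\chi^\eta)^{-1}$. The lax functor axioms then give (L1) and (L2).

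*Morphisms.* An icon commuting with $\theta$ is equivariant, by its composition axiom at $(p,f)$ and $(f,p)$. Conversely, an equivariant family commuting with units commutes with $\theta$, since $p\cong p;\mathsf{Id}$. So morphisms of extensions are the equivariant families commuting with $\psi$ and $\phi$. These are the morphisms of laws, which proves (1).

*Lifts.* We have $\Phi f;\sigma_B\cong(T\sigma\circ\chi)[f]$ and $\sigma_A;\Psi f\cong(\chi'\circ\sigma S)[f]$. The cells of a lift are equivariant, by the composition axiom at $(p,f)$ and $(f,p)$. Conversely, an equivariant family satisfying the unit axiom agrees with $K\sigma$ on pure 1-cells. So lifts are the invertible equivariant families satisfying the unit and composition axioms. The generic instances of these are the two axioms for a law cell, which proves (2).

*Modifications.* Both sides of the modification axiom for $K\Gamma$ are equivariant families. Their generic instances are $\bar\tau\cdot(T\Gamma\circ\chi)$ and $(\chi'\circ\Gamma S)\cdot\bar\sigma$, which proves (3).

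Finally, the structure cells of products, composites and whiskerings of extensions and lifts are composites of equivariant families. By A.1, their generic instances are the corresponding pastings of laws and law cells. The same holds for the equation saying that morphisms commute with a lift. ∎

### A.3 Proof of Theorem 3.4

Apply Proposition 3.2(1) to $\otimes$ and $I$, part (2) to $\alpha,\lambda,\rho$, and part (3) to $\mathfrak p,\mathfrak m$. This gives a fully faithful functor from lax monoidal structures to lax Freyd structures. It is essentially surjective, because we can replace the two extensions by isomorphic ones coming from laws and transport the lifts.

The compositor of $A\parallel-$ at $(g,g')$ is $\mu_2$ whiskered with $\langle\mathsf{Id}_A,\mathsf{Id}_A\rangle\otimes\langle g,g'\rangle$. Moreover $\langle\mathsf{Id}_A,\mathsf{Id}_A\rangle\cong\eta_{TA}\circ\eta_A$. So these compositors are all invertible exactly when the corresponding concurrency condition holds. The other variable is symmetric, and the monoidal case is part of Proposition 3.2(1). ∎

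For the remark after the theorem, recall the two unit axioms of a monoidal bicategory. They express $A\otimes\mathfrak l$ and $\mathfrak r\otimes C$, whiskered by equivalences, as pastings of $\mathfrak p$, $\mathfrak m$ and naturality cells of $\alpha$. These pastings are modifications of lifts. Now take $A=C=I$. The lifts of $\lambda$ and $\rho$ show that $I\parallel-$ and $-\parallel I$ are locally faithful, so $K\mathfrak l$ and $K\mathfrak r$ are modifications.

## B Proofs for Section 4

### B.1 Proof of Lemma 4.5

Pseudonaturality of $s$ and $t$ identifies the source and target of $c_{f,g}$ with $(\mu\circ Tt\circ s)\circ(f\otimes g)$ and $(\mu\circ Ts\circ t)\circ(f\otimes g)$. Under this identification, pure 1-cells are moved by compositors and by the isomorphisms in (C1). So equivariance of $c$ consists of the instances of (C2) in which one factor is pure and is commuted as in (C1).

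Hence (C1) and (C2) imply equivariance. Conversely, for an equivariant family, (C1) reduces to the cases $f=\mathsf{Id}$ and $g=\mathsf{Id}$.

Now take generic instances. In the numbering of [PS, Appendix D], these two cases are axioms (4) and (5). The equations (C2) are axioms (6) and (7). The three parts of (C3) are axioms (3), (2) and (1). ∎

### B.2 Sequential lax functors

Let $\Phi:\mathscr B_T^n\to\mathscr B_T$ be a normal lax functor. Write $\Phi_if$ for its value with $f$ in position $i$ and identities elsewhere. Call $\Phi$ *sequential* if each $\Phi_i$ is a pseudofunctor and each compositor
$$\pi:\Phi_nf_n;\dots;\Phi_1f_1\Longrightarrow\Phi(f_1,\dots,f_n)$$
is invertible. For $i<j$ there is then a unique *commutator* $\Phi_if;\Phi_jg\Rightarrow\Phi_jg;\Phi_if$ which commutes with the compositors into $\Phi(\dots,f,\dots,g,\dots)$.

**Lemma B.1.** *Let $\Phi$ and $\Psi$ be sequential.*

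1. *Modulo $\pi$, the compositor $\phi_{f,g}$ moves each $\Phi_jg_j$ leftwards past the $\Phi_if_i$ with $i<j$, using commutators, and then applies the compositors of the $\Phi_i$.*
2. *Pseudonatural transformations $\Phi\Rightarrow\Psi$ with given components correspond bijectively, by restriction, to families $\sigma^i:\Phi_i\Rightarrow\Psi_i$ of pseudonatural transformations with those components which commute with the commutators.*
3. *A family of 2-cells between such transformations is a modification if and only if it is one in each variable separately.*

*Proof.* (1) By general associativity, each listed step commutes with the compositors into $\Phi(f;g)$. After the last step that compositor is $\pi$, which is invertible.

(2) A pseudonatural transformation commutes with compositors, hence with $\pi$ and with the commutators. So $\sigma_f$ is the composite of the $\sigma^i_{f_i}$, conjugated by $\pi$. Conversely, take this as the definition of $\sigma_f$. It is natural and invertible. The unit axioms for the $\sigma^i$ give its unit axiom and show that it restricts to each $\sigma^i$. Its composition axiom follows from (1), because the $\sigma^i$ commute with each step listed there.

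(3) This follows from the formula for $\sigma_f$. ∎

If $\parallel$, $\Phi$ and $\Psi$ are sequential, then so is $\Phi\parallel\Psi$, with its variables taken side by side. Indeed, its comparison $\pi$ factors as compositors of $A\parallel-$ and $-\parallel B$, followed by $\pi^R$, followed by $\pi\parallel\pi$.

For $n=3$, the commutators of $(-\parallel-)\parallel-$ and of $-\parallel(-\parallel-)$ are the cells paired in (C3), with $c=(\pi^R)^{-1}\cdot\pi^L$. This follows because those cells commute with the compositors.

### B.3 Proof of Theorem 4.6

By Theorem 3.4 we may work with Freyd structures.

*The functor.* Given a concurrent Freyd structure, put $p\triangleright g=Kp\parallel g$ and $f\triangleleft q=f\parallel Kq$. To see that $\triangleright$ is a pseudofunctor, factor
$$(p,g)\cong(p,\mathsf{Id});(\mathsf{Id},g),\qquad(p',g')\cong(\mathsf{Id},g');(p',\mathsf{Id}).$$
The fourfold compositor is invertible: first combine the middle factors by concurrency, and then absorb the two pure factors. It also equals $\phi_{(p,g),(p',g')}$ preceded by two invertible compositors. So $\phi_{(p,g),(p',g')}$ is invertible. The same argument applies to $\triangleleft$. The lifts and the modification conditions restrict, giving a bistrong structure.

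If the structure is sequential, put $c=(\pi^R)^{-1}\cdot\pi^L$. Then (C1) holds by the definition of $\triangleright$ and $\triangleleft$. The two sides of each equation in (C2) commute with the compositors, so they are equal. Condition (C3) is Lemma B.1(2) for $\alpha$.

*Essential surjectivity.* Given a lax commutative structure, put $f\parallel g=(A\triangleright g);(f\triangleleft B')$. Abbreviating whiskered 1-cells by their letters, define the compositor as
$$g;f;g';f'\xRightarrow{\ 1;c_{f,g'};1\ }g;g';f;f'\cong(g;g');(f;f').$$
The unit axioms follow from (C1).

For associativity, start from $g;f;g';f';g'';f''$ and expand both routes by (C2). One route applies $c_{f,g'}$, then $c_{f',g''}$, then $c_{f,g''}$. The other applies $c_{f',g''}$, then $c_{f,g'}$, then $c_{f,g''}$. The first two cells act on disjoint factors, so the routes agree.

By (C1), the compositor is invertible if $f$ or $g'$ is pure. Also by (C1), the evident isomorphisms
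$$p\parallel g\cong p\triangleright g,\qquad f\parallel q\cong f\triangleleft q,\qquad p\parallel q\cong K(p\otimes q)$$
are icons. So $\parallel$ extends $\otimes$ and restricts to $\triangleright$ and $\triangleleft$. Up to units, $\pi^R$ is the identity and $\pi^L=c$. Thus $\parallel$ is sequential, with commutator $c$.

The lifts of $\lambda$ and $\rho$ are given. By (C3) and Lemma B.1(2), the $\alpha^i$ assemble into a pseudonatural transformation. It agrees with $K\alpha$ on pure triples, and with $\alpha^i$ on triples that are pure outside position $i$, because all of these are determined by their one-variable cells.

By Lemma B.1(3), the conditions on $\mathfrak p$ and $\mathfrak m$ can be checked one variable at a time. The resulting six conditions are those in Definition 4.1.

*Full faithfulness.* A morphism $\kappa:{\parallel}\Rightarrow{\parallel'}$ with restrictions $u$ and $v$ satisfies
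$$\kappa_{f,g}=\pi'^R\cdot(u_g;v_f)\cdot(\pi^R)^{-1},$$
so it is determined by them. Conversely, given a morphism $(u,v)$ of lax commutative structures, define $\kappa$ by this formula. It is an icon by Lemma B.1(1), since $u$ and $v$ commute with $c$ and with compositors. It commutes with $\theta$ and restricts to $u$ and $v$, because these are icons commuting with $\theta$. It commutes with the lifts because their cells are composites of one-variable cells.

*Invertibility.* If $\phi$ is invertible then so are $\pi^L$ and $\pi^R$, and hence so is $c$. If $c$ is invertible then so is $\phi$, by Lemma B.1(1). ∎

### B.4 The counterexamples

*Proof of Proposition 4.3.* Give $W$ its strict strengths. Take $\boldsymbol c$ and all the other structural cells to be identities, except that $\boldsymbol b$ is the scalar $(-1)^{|x|}$ on an element with effect $x$.

The two axioms of [PS, Definition 5.1] hold because this scalar is multiplicative in $x$. Among the seven axioms for $\boldsymbol c$, only (1) and (3) mention $\boldsymbol b$. In each of them it occurs once on either side, applied to the same effect, so these axioms hold.

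Now consider $\mathfrak p$ with an effectful third argument. The two-step side of the pentagon uses $\boldsymbol b$ once, and the three-step side uses it twice. The added axiom therefore reads $(-1)^{|x|}=1$, which is false. That axiom is invariant under isomorphism, and by B.3 it holds in every structure induced by a monoidal one. ∎

*Proof of Proposition 4.8.* Put $\chi((x,a),(y,b))=(x+y,(a,b))$ and $\iota=\eta$, and let $\eta_2,\eta_0,\mu_0,\gamma,\delta$ be identities. On effects $(x,x')$ and $(y,y')$, let $\mu_2$ be the scalar
$$0^{\,|x||y'|+|x'||y|}.$$
Let $\varpi$ be a scalar $h(x,y,z)\in\{\pm1\}$ which equals $1$ whenever one of its arguments is $0$.

Both sides of (L1) are $0^k$ with $k=\sum_{i\ne j}|x^{(i)}||y^{(j)}|$, where $i$ and $j$ range over the three layers. The scalar $\mu_2$ is $1$ if $x=y=0$, if $x'=y'=0$, if $x=x'=0$, or if $y=y'=0$. This gives (L2), the axioms for $\gamma$ and $\delta$, and concurrency. The normalisation of $h$ gives compatibility with $\mathfrak m$ and the $\eta$-axiom for $\varpi$.

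The $\mu$-axiom for $\varpi$ reads
$$Z\,h(x+x',y+y',z+z')=Z\,h(x,y,z)\,h(x',y',z').$$
Here $Z=0$ if the matrix $\begin{pmatrix}x&y&z\\x'&y'&z'\end{pmatrix}$ has two nonzero entries lying in different rows and different columns. Otherwise $Z=1$, and the nonzero entries lie in a single row or a single column. The equation then follows from normalisation.

Compatibility with $\mathfrak p$ says that $h$ is a 3-cocycle.

For (1), take $h=1$ and $h'(x,y,z)=(-1)^{x_1y_2z_3}$. The latter is a cocycle because its exponent is trilinear. An isomorphism between the two structures, evaluated at terminal categories, would give scalars $k(x,y)=\pm1$ with
$$h'(x,y,z)=k(y,z)\,k(x,y+z)\,k(x+y,z)\,k(x,y).$$
Multiply these equations over the six orderings $(x,y,z)$ of the standard basis $e_1,e_2,e_3$. Each factor on the right occurs twice, so the right side is $1$. The left side is $-1$, a contradiction.

For (2), let $h(e_1,e_1,e_1)=-1$ and let $h=1$ elsewhere. By normalisation, the cocycle identity holds whenever one of its four arguments is $0$. It fails at $(e_1,e_1,e_1,e_2)$. ∎

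## C Proofs for Section 5

Call a derivation *reversible* if each of its steps has an inverse step. Call a term *void* if it has no items, and write $1$ for the identity on the empty list. The 1-cells and 2-cells of a concurrent bicategory form a monoidal category under $\parallel$, so Mac Lane's coherence theorem applies to $a,l,r$.

### C.1 The two relations

**Lemma C.1.**

1. *If wires $x,y$ both lie in the source list of $P$, or both in its target list, then $x\prec_Py$ if and only if $x$ precedes $y$ in that list.*
2. *If there is a derivation $P\to Q$, then $P\sqsubseteq Q$.*

*Proof.* (1) We use induction on $P$. The only case that is not immediate is $P=Q;R$ with, say, $x,y$ in the source list and $x\prec_Ry$. Then $x$ and $y$ are items of both parts, so they lie in the middle list. By induction for $R$, $x$ precedes $y$ there. By induction for $Q$, we get $x\prec_Qy$, and then that $x$ precedes $y$ in the source list.

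(2) Steps preserve type, operations and wiring. Steps (S1) preserve both relations; for the unitors of $;$ this uses (1). A step (S2) removes from $<$ the pairs from $P$ to $Q'$ and from $P'$ to $Q$, and can only add pairs to $\prec$. If $P$ and $Q$ are idle, then they have the same items and no operations, so neither relation changes. The same holds if $P'$ and $Q'$ are idle. ∎

### C.2 Leaves

**Lemma C.2.** *Let $Q$ be a leaf. For each $P$ with the type, operations and wiring of $Q$, there is a reversible $n_P:P\to Q$. These satisfy $n_{P'}\cdot\gamma\equiv n_P$ for every derivation $\gamma:P\to P'$.*

*Proof.* First let $Q=1_w$. Define $n$ recursively, using a unitor at each $;$ and $\psi^{-1}$ at each $\parallel$. It suffices to check a step at the root, and by naturality we may assume its arguments are identities. The associator and unitors of $;$ are covered by coherence for bicategories. For $a,l,r$ use the unit axiom of an icon. For $\phi$ use the unit axiom of $\parallel$. The case of $\psi$ is immediate.

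Now let $Q=e$. In a sequential composite, the part without $e$ is idle. In a parallel composite it is void, since every wire meets $e$. Define $n$ recursively, reducing that part to an identity and removing it with a unitor, $l$ or $r$.

Steps inside idle subterms are covered by the first case, so again it suffices to check root steps whose arguments are leaves. For the cells of $;$ use coherence for bicategories, and for $a,l,r$ use Mac Lane's theorem. For $\phi$, either both left arguments or both right arguments are void. The equation is then the composition axiom for the icon $l$ or $r$. ∎

From now on we use $n$ and naturality to replace idle arguments by identities.

### C.3 Vertical cuts

Colour the items *left* or *right*. The colouring is *admissible* for $P$ if each operation has the colour of its wires and no right item is $\prec_P$ a left item.

Let $P^L$ be the result of replacing right operations by $1$ and deleting right wires. Define $P^R$ symmetrically. Their relations are the restrictions of those of $P$.

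By Lemma C.1(2), a colouring admissible for $P'$ is admissible throughout any derivation $\gamma:P\to P'$. Restricting each step then gives derivations $\gamma^L$ and $\gamma^R$.

Define $u_P:P\to P^L\parallel P^R$ recursively:

- for an operation, use $r^{-1}$ or $l^{-1}$;
- for an identity, use $\psi$;
- $u_{P;Q}=\phi\cdot(u_P;u_Q)$;
- $u_{P\parallel Q}=m\cdot(u_P\parallel u_Q)$.

In the last case
$$m:(P^L\parallel P^R)\parallel(Q^L\parallel Q^R)\to(P^L\parallel Q^L)\parallel(P^R\parallel Q^R).$$
By admissibility, $P^R$ or $Q^L$ is void. We replace it by $1$ and let $m$ be the isomorphism given by Mac Lane's theorem. If both are void, the two choices agree.

**Lemma C.3.** *If the colouring is admissible for $P'$ and $\gamma:P\to P'$, then $u_{P'}\cdot\gamma\equiv(\gamma^L\parallel\gamma^R)\cdot u_P$.*

*Proof.* By naturality of $\phi$ and $m$, it suffices to treat a step at the root. Inverse steps follow from the steps they invert.

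- For the associator and unitors of $;$, the equation is the associativity or unit axiom of $\parallel$.
- For $\psi$, all terms are idle and Lemma C.2 applies.
- For $a,l,r$, replace the void terms by $1$. After applying $u$ to the arguments, both sides are built from $a,l,r$ alone, so Mac Lane's theorem applies.
- For $\phi$ with target $(P;Q)\parallel(P';Q')$, admissibility says that $P^R,Q^R$ are both void or that $P'^L,Q'^L$ are both void. Suppose the former; the other case is symmetric. Then $m$ is a component of an icon
$$(x\parallel I)\parallel(y\parallel z)\Longrightarrow(x\parallel y)\parallel(I\parallel z)$$
built from $a,l,r$. After applying $u$ to the four arguments, the two sides are $m\cdot(\phi\parallel\phi)\cdot\phi$ and $(\phi\parallel\phi)\cdot\phi\cdot(m;m)$. Their equality is the composition axiom for this icon. ∎

### C.4 Horizontal cuts

Divide the operations into *early* and *late*. A term is *split* if it contains operations of both kinds and every early one is $<$ every late one. A split term $P$ has exactly one of the following forms. For each we define $P^-$, $P^+$ and a reversible $v_P:P^-;P^+\to P$.

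1. $P=Q;R$, where $Q$ has only early operations and $R$ only late ones. Put $(P^-,P^+)=(Q,R)$ and let $v_P$ be the identity.
2. $P=Q;R$, where $Q$ is split and $R$ has no early operation. Put $(P^-,P^+)=(Q^-,\,Q^+;R)$, and use the associator and $v_Q$. The mirror case, with $R$ split, is symmetric.
3. $P=Q\parallel Z$, where $Q$ is split and $Z$ is idle of type $w$. Put $P^\pm=Q^\pm\parallel1_w$, and use $\phi$, $v_Q$ and Lemma C.2. The case $Z\parallel Q$ is symmetric.

**Lemma C.4.** *If $P'$ is split and $\gamma:P\to P'$, then $P$ is split and there are derivations $\gamma^\pm:P^\pm\to P'^\pm$ with $\gamma\cdot v_P\equiv v_{P'}\cdot(\gamma^-;\gamma^+)$.*

*Proof.* By Lemma C.1(2), all terms along $\gamma$ are split. So it suffices to treat one step, and we use induction on $P$.

A step below the root preserves the form of $P$. If it lies in a split part, use the induction hypothesis and naturality. If it lies in $Z$, use Lemma C.2. Otherwise use naturality alone.

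A step at the root is reversible: for $\phi$, the target is a split parallel composite, so one of its sides is idle. It therefore suffices to treat one direction of each step, with reversible $\gamma^\pm$. The step $\psi$ cannot occur.

- For the associator and unitors of $;$, the $\gamma^\pm$ rebracket, and insert or delete an idle factor. The equation holds by coherence for bicategories.
- For $a,l,r$, one argument is split and the others are idle. Take $\gamma^\pm$ to be the same cell, adjusted by $\psi$. The equation is the composition axiom for that icon.
- For $\phi$, we may assume the step is $(Q\parallel1_w);(R\parallel1_w)\to(Q;R)\parallel(1_w;1_w)$. If $Q;R$ has form 1, take $\gamma^\pm$ to be identities. If $Q$ is split, take $\gamma^-$ to be the identity and $\gamma^+$ to be the compositor of $-\parallel1_w$ at $(Q^+,R)$. The equation is then the associativity axiom for this pseudofunctor. The case where $R$ is split is symmetric. ∎

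### C.5 Proof of Theorem 5.2

Lemma C.1(2) shows that $P\sqsubseteq Q$ is necessary. We prove by induction on the size of $Q$ that every $P\sqsubseteq Q$ has exactly one derivation to $Q$, up to $\equiv$. For leaves this is Lemma C.2.

*Case $Q=Q_1\parallel Q_2$.* Colour the items of $Q_1$ left and those of $Q_2$ right. This is admissible for $Q$, and hence for $P$. The terms $Q^L$ and $Q^R$ differ from $Q_1$ and $Q_2$ by a void factor. The derivation $u_Q$ is reversible, because each $\phi$ in it has two void left arguments or two void right arguments.

Restricting the relations gives $P^L\sqsubseteq Q_1$ and $P^R\sqsubseteq Q_2$. By induction there are derivations $P^L\to Q^L$ and $P^R\to Q^R$, unique up to $\equiv$. Composing with $u_P$ and $u_Q^{-1}$ gives a derivation $P\to Q$. By Lemma C.3, every derivation $P\to Q$ is equivalent to this one.

*Case $Q=Q_1;Q_2$.* If one part is idle, then $Q$ is reversibly connected to the other part, which is smaller. Otherwise call the operations of $Q_1$ early and those of $Q_2$ late. Then $Q$ is split of form 1, with $v_Q$ the identity. The term $P$ is also split, and $P^-;P^+\sqsubseteq Q$ because $v_P$ is reversible.

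The middle lists of $P^-;P^+$ and of $Q$ contain the same wires. These are the wires that start at the source or an early operation, and end at the target or a late operation. If $x$ precedes $y$ in the first list, then $x\prec_Qy$. By Lemma C.1(1) for $Q_1$ or $Q_2$, $x$ then precedes $y$ in the second list. So the lists are equal, and $P^-$ has the type, operations and wiring of $Q_1$.

The inclusion ${<_{Q_1}}\subseteq{<_{P^-}}$ follows by restriction. Suppose $x\prec_{P^-}y$. Then $x\prec_{Q_1}y$ or $x\prec_{Q_2}y$. In the second case both items lie in the middle list, so Lemma C.1(1) again gives $x\prec_{Q_1}y$. Thus $P^-\sqsubseteq Q_1$, and symmetrically $P^+\sqsubseteq Q_2$.

By induction there are derivations $P^-\to Q_1$ and $P^+\to Q_2$, unique up to $\equiv$. Composing with $v_P^{-1}$ gives a derivation $P\to Q$. By Lemma C.4, every derivation $P\to Q$ is equivalent to this one. ∎
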